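\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Second-Order Formula\\ for Edge-Disjoint Cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $r\ge3$, let $\phi_r(n,k)$ be the number of edge-disjoint copies of $K_r$ guaranteed in an $n$-vertex graph with $k$ edges more than the Tur\'an number. Bai, He, Ma and Yan showed that $\phi_r(n,k)\sim k$ exactly when $k=o(n^2)$, and that
\[
 k-\phi_r(n,k)=(A_r+o(1))\frac{k^2}{n^2}
\]
for an explicit constant $A_r$ when $k/n\to\infty$ and $k/n^2\to0$. Their lower bound on $\phi_r(n,k)$ rests on an analysis of optimal fractional covers and on the Haxell--R\"odl theorem. We give a short proof that needs neither, and whose only outside ingredient is Hall's theorem. By adding edges, we reduce the problem to a clique joined to a complete $(r-1)$-partite graph, where the clique consists of the vertices of nearly full degree. In this graph we construct the packing directly. Their fractional results, including the uniform estimate, follow from the integer bound.
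\end{abstract}

\section{Introduction}

Fix $r\ge3$ and put $q=r-1$. Tur\'an's theorem says that a $K_r$-free graph on $n$ vertices has at most $t_q(n)$ edges, the size of the balanced complete $q$-partite graph $T_q(n)$. For an $n$-vertex graph $G$ with $e(G)$ edges, the difference $e(G)-t_q(n)$ is its excess. A $K_r$-packing is a family of edge-disjoint copies of $K_r$, and $\nu_r(G)$ denotes the largest size of one in $G$. We are concerned with the function
\[
 \phi_r(n,k)=\min\{\nu_r(G): |V(G)|=n,\ e(G)=t_q(n)+k\},
\]
defined for the feasible integers $k$, those with $0\le k\le\binom n2-t_q(n)$. Supergraphs of $T_q(n)$ show that $\phi_r(n,k)\le k$.

The question of when equality holds goes back to Erd\H{o}s~\cite{Erdos}. Gy\H{o}ri~\cite{Gyori1988,Gyori1991,Gyori1992} established equality in a range of $k$ linear in $n$, and showed that $k-\phi_r(n,k)=O_r(k^2/n^2)$ for $k=o(n^2)$. Balogh and Wigal~\cite{BW} obtained $\phi_r(n,k)\ge(2/r-o(1))k$ for all feasible $k$, and asked for the range in which $\phi_r(n,k)\sim k$. Bai, He, Ma and Yan~\cite{BHMY} found this range.

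\begin{theorem}[\cite{BHMY}]\label{thm:range}
For positive feasible $k=k(n)$, we have $\phi_r(n,k)=(1-o(1))k$ if and only if $k=o(n^2)$. If $k/n^2\to\delta\in(0,1/(2q)]$, then
\[
 \frac{\phi_r(n,k)}k\le1-\frac{r-2}{r}\,\frac{1-\sqrt{1-2q\delta}}{1+\sqrt{1-2q\delta}}+o(1).
\]
\end{theorem}

Their main theorem identifies the constant in Gy\H{o}ri's estimate, for both integer and fractional packings. A fractional $K_r$-packing puts nonnegative weights on the copies of $K_r$ so that the copies through any edge weigh at most one in total. We write $\nu_r^*(G)$ for the largest total weight, and define $\phi_r^*(n,k)$ as above with $\nu_r^*$ in place of $\nu_r$. The notation $n\ll k\ll n^2$ means that $k/n\to\infty$ and $k/n^2\to0$. Set
\[
 A_r=q^2\left(\sum_{j=1}^r\frac1{j^2}-\frac32+\frac1r-\frac1{2rq}\right).
\]

\begin{theorem}[\cite{BHMY}]\label{thm:second}
For feasible $k=k(n)$ with $n\ll k\ll n^2$,
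\[
 \phi_r(n,k)=k-(A_r+o(1))\frac{k^2}{n^2}
 \qquad\text{and}\qquad
 \phi_r^*(n,k)=k-(A_r+o(1))\frac{k^2}{n^2}.
\]
\end{theorem}

We give a short elementary proof of both theorems. The lower bounds come from the following uniform estimates. Inequality~\eqref{eq:frac} is~\cite[Theorem~1.3]{BHMY}; here it is a quick consequence of~\eqref{eq:int}.

\begin{theorem}\label{thm:uniform}
There are constants $c_r,B_r>0$, and for each $\varepsilon\in(0,1]$ a constant $C_{r,\varepsilon}$, such that every graph $G$ with $n\ge1$ vertices and excess $0\le k\le c_rn^2$ satisfies
\begin{align}
 \nu_r(G)&\ge k-(A_r+\varepsilon)\frac{k^2}{n^2}-B_r\frac{k^{5/2}}{n^3}-C_{r,\varepsilon}\frac kn,\label{eq:int}\\
 \nu_r^*(G)&\ge k-A_r\frac{k^2}{n^2}-B_r\frac{k^{5/2}}{n^3}-B_r.\label{eq:frac}
\end{align}
\end{theorem}

The argument in~\cite{BHMY} has two stages, each with its own stability analysis. The first proves~\eqref{eq:frac} through linear programming duality and successive modifications of an optimal fractional cover. The second transfers the gap $\nu_r^*-\nu_r$ to a graph of order $O_r(k/n)$, where the regularity-based theorem of Haxell and R\"odl~\cite{HR} applies.

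We work instead with integer packings from the start. Define the loss of an $n$-vertex graph $G$ by
\[
 \lambda(G)=e(G)-t_q(n)-\nu_r(G).
\]
A new edge raises $\nu_r$ by at most one, so \emph{adding edges never decreases the loss}. In~\cite{BHMY} this fact is applied to only $O_r(k^2/n^2)$ edges, because the excess has to stay below $k+o(k)$. Our main point is to bound the loss in terms of a different parameter, the number $u$ of vertices of nearly full degree. Each such vertex supplies about $n/q$ cliques, so $u$ is at most about $qk/n$ whenever the loss is positive. Once this is known, the excess can be forgotten and edges can be added freely. What remains is an explicit graph, which we pack by hand.

Several ingredients are taken from earlier work. The construction in Section~\ref{sec:upper}, with its weights and its completed square, is that of~\cite{BHMY}. As in that paper, we apply F\"uredi's stability theorem~\cite{Furedi} to the edges left by a maximum packing, and our Lemma~\ref{lem:absorb} extends their greedy Lemma~4.1 from small internal degrees to nearly full ones. Lemma~\ref{lem:stars} is a standard use of Hall's theorem. Liu and Zeng~\cite{LZ} apply the same argument, also to a maximum cut, in extending a theorem of Gy\H{o}ri and Keszegh~\cite{GK} to $K_{r+1}$-free graphs. For packings in graphs with larger forbidden cliques, see He and Ma~\cite{HM}.

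The only result used without proof in Theorems~\ref{thm:range}--\ref{thm:uniform} is the following case of Hall's theorem~\cite{Hall}: a bipartite graph with $m$ vertices on each side and minimum degree at least $m/2$ has a perfect matching. Graphs are finite and simple, and implied constants depend only on their subscripts. We use the elementary formula
\[
 t_q(n)=\frac{q-1}{2q}n^2-\eta,\qquad\text{where }0\le\eta=\eta(n)\le q/8.
\]

Section~\ref{sec:upper} gives the upper bounds. Section~\ref{sec:integer} proves~\eqref{eq:int}, and Section~\ref{sec:rest} deduces the remaining assertions.

\section{Proof of the Upper Bounds in Theorems~\ref{thm:range} and~\ref{thm:second}}\label{sec:upper}

This section follows~\cite[Section~2]{BHMY}; the balanced case for triangles is due to Gy\H{o}ri~\cite{Gyori1992}. Let $H=H(u;b_1,\ldots,b_q)$ be the join of a clique $U$ of order $u$ and independent sets $P_1,\ldots,P_q$ of sizes $b_1,\ldots,b_q\ge0$. We call the $P_i$ its parts. The graph has $n=u+\sum_ib_i$ vertices and excess
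\begin{equation}\label{eq:excess}
 k_H=\frac{n^2}{2q}-\frac12\sum_ib_i^2-\frac u2+\eta.
\end{equation}

Take numbers $0\le x_1\le\cdots\le x_q$ with sum one. Put weight $2/(rq)$ on each edge in $U$, weight $x_i$ on each edge between $U$ and $P_i$, and weight zero elsewhere. The total weight is
\[
 W=\frac{u(u-1)}{rq}+u\sum_ib_ix_i.
\]
A copy of $K_r$ has some number $j\ge1$ of vertices in $U$ and meets $r-j$ parts, so its edges weigh at least
\[
 \omega_j=\frac{j(j-1)}{rq}+j\sum_{i=1}^{r-j}x_i.
\]
If $\omega_j\ge1$ for $1\le j\le r$, then double counting gives $\nu_r^*(H)\le W$. Put $\alpha=\frac12\sum_ix_i^2-\frac1{rq}$, and note that $\alpha\ge\frac1{2q}-\frac1{rq}>0$. The numbers $b_i+ux_i$ sum to $n$, so for $u\ge1$ equation~\eqref{eq:excess} yields
\begin{equation}\label{eq:square}
 k_H-W=\alpha u^2-\frac12\sum_i\Bigl(b_i+ux_i-\frac nq\Bigr)^2+O_r(u).
\end{equation}

Two choices of weights are needed. The equal weights $x_i=1/q$ have $\omega_j=j(r+1-j)/r\ge1$ and $\alpha=(r-2)/(2rq)$. The second choice is the increasing sequence
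\begin{equation}\label{eq:weights}
 x_i=\frac1{r-i}-\frac1{r-i+1}+\frac1{rq}.
\end{equation}
Telescoping gives $\sum_{i\le r-j}x_i=\frac1j-\frac{j-1}{rq}$. Hence these weights sum to one, and $\omega_j=1$ for every $j$. Moreover,
\[
 \sum_ix_i^2=\sum_{j=1}^q\Bigl(\frac1j-\frac1{j+1}\Bigr)^2+\frac2{r^2}+\frac1{r^2q}
 =2\sum_{j=1}^r\frac1{j^2}-3+\frac2r+\frac1{rq},
\]
so $\alpha=A_r/q^2$.

\begin{proof}[Proof of Theorems~\ref{thm:range} and~\ref{thm:second} (Upper Bounds)]
Let $k$ be feasible with $k/n\to\infty$, and let $n$ be large. Then $k\le n^2/(2q)$, and we may set
\[
 u=\bigl\lfloor n-\sqrt{n^2-2qk}\bigr\rfloor,\qquad\text{so that}\qquad qk/n-1\le u\le 2qk/n.
\]
Use the equal weights for Theorem~\ref{thm:range} and the weights~\eqref{eq:weights} for Theorem~\ref{thm:second}. In both cases the numbers $n/q-ux_i$ are nonnegative and sum to $n-u$. Round each up or down to an integer $b_i$, preserving the sum. As $u\ge2\eta$, equation~\eqref{eq:excess} and convexity give $k_H\le(n^2-(n-u)^2)/(2q)\le k$. Now add any $k-k_H$ edges to $H$. Each raises $\nu_r^*$ by at most one, so~\eqref{eq:square} gives
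\[
 \phi_r(n,k)\le\phi_r^*(n,k)\le W+k-k_H=k-\alpha u^2+O_r(u).
\]
For Theorem~\ref{thm:second}, the right side is at most $k-A_rk^2/n^2+O_r(k/n)$, as required. For Theorem~\ref{thm:range}, write $\sigma=\sqrt{1-2q\delta}$. Then $u/n\to1-\sigma$ and $k/n^2\to(1-\sigma^2)/(2q)$, so $\alpha u^2/k\to\frac{r-2}r\cdot\frac{1-\sigma}{1+\sigma}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:uniform} (Integer Case)}\label{sec:integer}

We first bound the loss of $H(u;b_1,\ldots,b_q)$ in terms of $u$ alone. We then show that placing a sparse graph inside its parts does not increase the loss. Finally, we show that a graph of small excess $k$ and positive loss is a spanning subgraph of such a graph, with $u$ at most about $qk/n$.

\subsection{Packing cliques in the join}

The first lemma provides cliques with a single vertex in $U$. It will be used twice.

\begin{lemma}\label{lem:stars}
Let $U,P_1,\ldots,P_q$ be disjoint vertex sets in a graph, and let $h\ge|U|$ and $m\ge4qh$ be integers. Suppose that each vertex of $U$ has at least $m$ neighbors in every $P_i$, and that for $i\ne j$ each vertex of $P_i$ has at most $h$ nonneighbors in $P_j$. Then the graph contains $m|U|$ edge-disjoint copies of $K_r$.
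\end{lemma}

\begin{proof}
For each $v\in U$ in turn, we find $m$ cliques that pairwise meet only in $v$, each consisting of $v$ and one vertex from every $P_i$, and we delete their edges. When $v$ is reached, it has lost no edge, and each vertex of $P_i$ has at most $2h$ nonneighbors in $P_j$ for $j\ne i$. Choose a set $N_i\subseteq P_i$ of $m$ neighbors of $v$ for each $i$.

Suppose that $1\le i<q$ and that $N_1\cup\cdots\cup N_i$ is partitioned into $m$ cliques, each meeting all of $N_1,\ldots,N_i$. This is trivial for $i=1$. Link such a clique to a vertex of $N_{i+1}$ if together they form a clique. The resulting bipartite graph has minimum degree at least $m-2ih\ge m/2$, and a perfect matching extends the partition to $N_{i+1}$. On reaching $i=q$, add $v$ to each clique.
\end{proof}

The edges inside $U$ will be divided among cliques of orders $2,\ldots,r$, in prescribed proportions at every vertex. We use the classical transversal design formed by lines modulo an integer. The second paragraph of the proof recovers a theorem of Erd\H{o}s and Hanani~\cite{EH}.

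\begin{lemma}\label{lem:mixed}
Let $0<\varepsilon\le1$ and $u\ge1$, and let $d_2,\ldots,d_r\ge0$ be reals with $\sum_j(j-1)d_j\le u$. Then $K_u$ contains a family of edge-disjoint cliques of orders $2,\ldots,r$ such that, for each $j$, every vertex lies in at most $d_j$ members of order $j$, and at least $(1-\varepsilon)ud_j/j-O_{r,\varepsilon}(u)$ members have order $j$.
\end{lemma}

\begin{proof}
Given integers $v\ge m\ge2$, take the largest $p\le v/m$ with $p\equiv1\pmod{m!}$, so that $mp=v-O_m(1)$. Label $mp$ vertices of $K_v$ by $\{1,\ldots,m\}\times\mathbb Z_p$. For $a,s\in\mathbb Z_p$, call $\{(i,a+si):1\le i\le m\}$ a line of slope $s$. Since $1,\ldots,m-1$ are invertible modulo $p$, the $p^2$ lines span edge-disjoint copies of $K_m$. The $p$ lines of any one slope are vertex-disjoint.

First take $m=j$. No line uses an edge inside a set $\{i\}\times\mathbb Z_p$, so $\nu_j(K_v)\ge p^2+j\nu_j(K_p)$. Thus $\gamma=\liminf_{v\to\infty}\nu_j(K_v)/v^2$ satisfies $\gamma\ge1/j^2+\gamma/j$, that is, $\gamma\ge1/(j(j-1))$.

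We can therefore fix $m=m(r,\varepsilon)\ge2$ with $\nu_j(K_m)\ge(1-\varepsilon)m^2/(j(j-1))$ for $2\le j\le r$. If $u<m$, the empty family suffices. Otherwise construct the lines for this $m$ and $v=u$. Reserve disjoint sets of $s_j=\lfloor p(j-1)d_j/u\rfloor$ slopes for $j=2,\ldots,r$, which is possible as $\sum_js_j\le p$. On each line whose slope is reserved for $j$, place a maximum $K_j$-packing. A vertex then lies in at most $s_j(m-1)/(j-1)\le d_j$ members of order $j$. Since $d_j\le u$, the number of these members is
\[
 s_j\,p\,\nu_j(K_m)\ge(1-\varepsilon)\frac{(mp)^2d_j}{uj}-m^2p
 =(1-\varepsilon)\frac{ud_j}j-O_{r,\varepsilon}(u).\qedhere
\]
\end{proof}

We now pack the join. Order the parts by decreasing size. Under the weights~\eqref{eq:weights}, a clique with $j$ vertices in $U$ and one in each of $P_1,\ldots,P_{r-j}$ has weight exactly one. We use only such cliques and cover almost every edge meeting $U$, so the packing has size close to $W$.

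\begin{lemma}\label{lem:join}
Let $0<\varepsilon\le1$ and $H=H(u;b_1,\ldots,b_q)$, where $b_i\ge4qu$ for all $i$. Then
\[
 \lambda(H)\le(A_r/q^2+\varepsilon)u^2+O_{r,\varepsilon}(u).
\]
\end{lemma}

\begin{proof}
If $u=0$, then $H$ is $q$-partite and $\lambda(H)\le0$. Let $u\ge1$ and $b_1\ge\cdots\ge b_q$, and let $n$ be the order of $H$. Suppose that $b_1\ge n/q$. Deleting a vertex of $P_1$ removes $n-b_1\le n-\lceil n/q\rceil=t_q(n)-t_q(n-1)$ edges, so it does not decrease the loss. It also preserves the smallest part size, because $b_q<n/q$. By repeating this step and reordering the parts, we may assume that $b_1\le(n-1)/q$.

Put $b_0=(n-1)/q$ and $b_r=0$, and let $d_j=b_{r-j}-b_{r-j+1}\ge0$ for $1\le j\le r$. Then $d_1=b_q$, and
\begin{equation}\label{eq:d}
 \sum_{j=1}^{r-i}d_j=b_i\quad(0\le i\le q),\qquad
 \sum_{j=1}^r(j-1)d_j=qb_0-\sum_{i=1}^qb_i=u-1.
\end{equation}

Apply Lemma~\ref{lem:mixed} to $U$. Extend each member of order $j$ to a copy of $K_r$ by adding one vertex from each of $P_1,\ldots,P_{r-j}$, keeping the family edge-disjoint. This can be done greedily. Indeed, every member through a vertex $z$ uses an edge from $z$ to $U$, so at any time $z$ lies in at most $u$ members and has at most $u$ used edges to each part. Thus each choice in $P_i$ has at most $qu<b_i$ forbidden vertices.

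Delete the edges of these copies. A vertex of $U$ loses at most $\sum_{j=2}^{r-i}d_j=b_i-d_1$ neighbors in $P_i$, so it keeps at least $d_1$. Lemma~\ref{lem:stars}, with $h=u$ and $m=d_1$, gives $ud_1$ further copies of $K_r$. As $\sum_{j\ge2}d_j/j\le u$, we obtain
\[
 \nu_r(H)\ge u\sum_{j=1}^r\frac{d_j}j-\varepsilon u^2-O_{r,\varepsilon}(u).
\]
For the weights~\eqref{eq:weights}, the equalities $\omega_j=1$ and~\eqref{eq:d} give
\[
 u\sum_{j=1}^r\frac{d_j}j
 =u\sum_{j=1}^rd_j\Bigl(\frac{j-1}{rq}+\sum_{i=1}^{r-j}x_i\Bigr)
 =\frac{u(u-1)}{rq}+u\sum_{i=1}^qb_ix_i=W.
\]
Hence $\lambda(H)\le k_H-W+\varepsilon u^2+O_{r,\varepsilon}(u)$, and~\eqref{eq:square} finishes the proof.
\end{proof}

\subsection{Absorbing edges inside the parts}

Each edge of a sparse graph inside the parts yields one more clique, even if some of its degrees are close to the part sizes.

\begin{lemma}\label{lem:absorb}
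Let $H=H(u;b_1,\ldots,b_q)$, and let $h\ge u$ be a positive integer. Let $L$ be a graph with at most $h^2/2$ edges, each lying inside a part of $H$. If its maximum degree $\Delta$ satisfies $\Delta+4rh\le b_i$ for all $i$, then $\lambda(H\cup L)\le\lambda(H)$.
\end{lemma}

\begin{proof}
Take a maximum packing $\mathcal P$ of $H$. It suffices to enlarge it by one clique for each edge of $L$. We extend these edges one at a time, adding a helper vertex from each of the other $q-1$ parts and avoiding used edges. Each new clique contains just one edge of $L$.

Call a vertex heavy if its degree in $L$ exceeds $h$. There are at most $h$ heavy vertices. We treat the edges with two heavy ends first. This ensures that, when an edge is reached, one of its ends lies on at most $h$ earlier edges of $L$. A vertex may be chosen as a helper only if it is not heavy and has been a helper fewer than $h$ times. This rule excludes at most $h+e(L)/h\le2h$ vertices of each part.

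Suppose that we need a helper in $P_i$, and let $z$ be one of the at most $q$ vertices already in the current clique. We count the used edges from $z$ to $P_i$. Every member of $\mathcal P$ meets $U$ and has at most one vertex in $P_i$, so $\mathcal P$ accounts for at most $u\le h$ of them. The cliques in which $z$ was a helper account for at most $2h$. Each earlier edge of $L$ at $z$ accounts for one more. There are at most $h$ such earlier edges, except possibly at one end of the current edge, where there are at most $\Delta$. Altogether, at most $2h+4qh+\Delta<b_i$ vertices of $P_i$ are excluded, so a helper is available.
\end{proof}

\subsection{Counting the vertices of nearly full degree}

The partition comes from F\"uredi's stability theorem~\cite[Theorem~1]{Furedi}. For completeness we include his proof, which follows Erd\H{o}s's degree majorization.

\begin{lemma}\label{lem:furedi}
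The vertices of a $K_r$-free graph $F$ of order $n$ can be split into $q$ sets, possibly empty, that contain at most $t_q(n)-e(F)$ edges in total.
\end{lemma}

\begin{proof}
Let $R_0=V(F)$. For $1\le i\le q$, let $R_i$ be a largest vertex neighborhood in $F[R_{i-1}]$, with $R_i=\varnothing$ if $R_{i-1}=\varnothing$, and let $V_i=R_{i-1}\setminus R_i$. Since $F$ is $K_r$-free, $R_q$ is empty. Summing the degrees in $F[R_{i-1}]$ over $V_i$ gives $2e(V_i)+e(V_i,R_i)\le|V_i||R_i|$. Summing over $i$ gives $e(F)+\sum_ie(V_i)\le\sum_{i<j}|V_i||V_j|\le t_q(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform} (Integer Case)]
There is nothing to prove unless $\nu_r(G)<k$, so assume this. In particular, $k\ge1$. Put
\[
 h=\bigl\lceil2r\sqrt k\,\bigr\rceil,\qquad m=\lceil n/q\rceil-(5r^2+3)h.
\]
Since $h\le3r\sqrt{c_r}\,n$, a sufficiently small choice of $c_r$ ensures that $m\ge n/(2q)\ge4qh$.

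Choose a partition $V_1,\ldots,V_q$ of $V(G)$ that minimizes the number $\ell$ of edges inside the classes. Removing a maximum packing deletes at most $\binom r2k$ edges and leaves a $K_r$-free graph, so Lemma~\ref{lem:furedi} gives $\ell\le2\binom r2k$. Let $M$ be the number of nonadjacent pairs between different classes. Counting the edges of $G$, we find
\[
 M+\frac12\sum_i\Bigl(|V_i|-\frac nq\Bigr)^2=\ell-k+\eta\le r^2k.
\]
It follows that $\ell\le h^2/2$, that $M\le h^2/2$, and that $|V_i|\ge n/q-h$ for all $i$.

Let $U$ be the set of vertices of degree at least $n-5r^2h$, and let $u=|U|$. A vertex of $U$ has at least $m+2h$ neighbors in every class, including its own, so $u\le2\ell/h\le h$. Let $Z$ be the set of vertices with more than $h$ nonneighbors outside their own class. Then $|Z|\le2M/h\le h$. Lemma~\ref{lem:stars} therefore applies to $U$ and the sets $V_i\setminus(U\cup Z)$, and gives $mu\le\nu_r(G)<k$. Hence
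\begin{equation}\label{eq:u}
 u\le\frac km=\frac{qk}n+O_r\Bigl(\frac{k^{3/2}}{n^2}\Bigr).
\end{equation}

Let $H$ be the join with clique $U$ and parts $P_i=V_i\setminus U$, and let $L$ consist of the edges of $G$ inside these parts. Then $G$ is a spanning subgraph of $H\cup L$. The parts have sizes $b_i\ge n/q-2h\ge m\ge4qu$. By the minimality of $\ell$, every vertex has at most a $1/q$ fraction of its neighbors in its own class. By the definition of $U$, the maximum degree of $L$ is thus at most
\[
 (n-5r^2h)/q\le n/q-5rh\le b_i-4rh.
\]
Adding edges does not decrease the loss, so Lemma~\ref{lem:absorb} and Lemma~\ref{lem:join}, the latter with $\varepsilon/q^2$ in place of $\varepsilon$, give
\[
 k-\nu_r(G)=\lambda(G)\le\lambda(H\cup L)\le\lambda(H)\le\frac{A_r+\varepsilon}{q^2}u^2+O_{r,\varepsilon}(u).
\]
By~\eqref{eq:u}, we have $u=O_r(k/n)$ and $u^2\le q^2k^2/n^2+O_r(k^{5/2}/n^3)$. This proves~\eqref{eq:int}, with $B_r$ independent of $\varepsilon$ because $\varepsilon\le1$.
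\end{proof}

\section{Proof of the Remaining Assertions}\label{sec:rest}

The fractional estimate follows by the standard device of blowing up the graph, which removes the last term of~\eqref{eq:int}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform} (Fractional Case)]
Enlarge $B_r$ so that $B_r\ge q/8$, and let $\kappa=k-\eta(n)$. If $\kappa\le0$, then~\eqref{eq:frac} is trivial. Otherwise, for a positive multiple $t$ of $q$, form $G_t$ by replacing each vertex of $G$ with an independent set of size $t$ and each edge with a complete bipartite graph. This graph has $tn$ vertices and excess $t^2\kappa\le c_r(tn)^2$. Projecting the members of a packing of $G_t$ to $G$, each with weight $t^{-2}$, produces a fractional packing. So~\eqref{eq:int} gives
\[
 \nu_r^*(G)\ge\frac{\nu_r(G_t)}{t^2}
 \ge\kappa-(A_r+\varepsilon)\frac{\kappa^2}{n^2}-B_r\frac{\kappa^{5/2}}{n^3}-C_{r,\varepsilon}\frac{\kappa}{tn}.
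\]
Let $t\to\infty$ and then $\varepsilon\to0$. Since $k-B_r\le\kappa\le k$, we obtain~\eqref{eq:frac}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
The displayed bound was proved in Section~\ref{sec:upper}. If $k$ is not $o(n^2)$, we apply it along a subsequence on which $k/n^2$ has a positive limit, and see that $\phi_r(n,k)/k$ does not tend to one. If $k=o(n^2)$, then each term subtracted in~\eqref{eq:int} with $\varepsilon=1$ is $o(k)$, so $(1-o(1))k\le\phi_r(n,k)\le k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
When $n\ll k\ll n^2$, both $k^{5/2}/n^3$ and $k/n$ are $o(k^2/n^2)$. As $\varepsilon$ is arbitrary in~\eqref{eq:int},
\[
 \phi_r^*(n,k)\ge\phi_r(n,k)\ge k-(A_r+o(1))\frac{k^2}{n^2}.
\]
Section~\ref{sec:upper} gives the matching upper bound on $\phi_r^*(n,k)$.
\end{proof}

\begin{remark}
The parameter $\varepsilon$ enters only through Lemma~\ref{lem:mixed}, and two theorems on designs remove it. By Wilson's theorem~\cite{Wilson}, $K_m$ decomposes into copies of $K_j$ for all sufficiently large $m\equiv1\pmod{j(j-1)}$. Fix one $m$ that works for $2\le j\le r$. By the theorem of Ray-Chaudhuri and Wilson~\cite{RW}, for all sufficiently large $v\equiv m\pmod{m(m-1)}$ the graph $K_v$ decomposes into $p=(v-1)/(m-1)$ spanning unions of vertex-disjoint copies of $K_m$. For large $u$, take such a $v\le u$ with $v=u-O_r(1)$, and use these $p$ unions in place of the slopes. Each of the $v$ vertices then lies in exactly $s_j(m-1)/(j-1)$ members of order $j$, a number between $d_j-O_r(1)$ and $d_j$. Thus Lemma~\ref{lem:mixed} and~\eqref{eq:int} hold with $\varepsilon=0$. Together with Section~\ref{sec:upper}, this gives an explicit error term for $n\ll k\ll n^2$:
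\[
 \phi_r(n,k)=k-A_r\frac{k^2}{n^2}+O_r\Bigl(\frac kn+\frac{k^{5/2}}{n^3}\Bigr).
\]
\end{remark}

\end{document}
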